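\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[matrix,arrow,cmtip]{xy}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\bTR}{\overline{\operatorname{TR}}{}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\Ncy}{N^{\operatorname{cy}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\f}{^{\wedge}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\xto}{\xrightarrow}

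\begin{document}

\title[The algebraic closure of a local field]{A short proof of
Hesselholt's theorem on the\\ algebraic closure of a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Hesselholt~\cite{h} evaluated the cyclic fixed points $\TR^n$ of
topological Hochschild homology for the algebraic closure of a local
field. Their $p$-adic homotopy groups form a polynomial algebra on a
class of degree two, just as for a perfect field of characteristic
$p$. In this paper we deduce the former fact directly from the latter,
by one argument that applies to every $n$.

Fix a complete discrete valuation ring $V$ whose quotient field $K$
has characteristic $0$ and whose residue field $k$ is perfect of odd
characteristic $p$. Let $\bar{K}$ be an algebraic closure of $K$, with
valuation ring $\bar{V}$ and residue field $\bar{k}$. Throughout, $B$
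denotes the valuation ring of a finite extension $L \subset \bar{K}$
of $K$, and $k_B$ its residue field. Hesselholt and Madsen~\cite{hm2}
define a logarithmic variant $T(B|L)$ of the topological Hochschild
spectrum $T(B)$, and the spectrum to be evaluated is
$$\TR^n(\bar{V}|\bar{K}) = \colim_B \, T(B|L)^{C_{p^{n-1}}}.$$
We suppress the prime $p$ from this notation. We write
$\TR_q^n(-,\Zp)$ for the homotopy groups of the $p$-completion, and
$T_pD = \Hom(\Qp/\Zp,D)$ for the Tate module of an abelian group
$D$. The main theorem of~\cite{h} is the following.

\begin{bigthm}\label{A}Let $n \geq 1$.

{\rm(i)} For $q > 0$, the group $\TR_q^n(\bar{V}|\bar{K})$ is
divisible. If $q$ is also even, it is uniquely divisible.

{\rm(ii)} The module $T_p\TR_1^n(\bar{V}|\bar{K})$ over the ring
$\TR_0^n(\bar{V}|\bar{K},\Zp) = W_n(\bar{V})\f$ is free of rank one,
and the canonical map from its symmetric algebra is an isomorphism
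$$S_{W_n(\bar{V})\f}(T_p\TR_1^n(\bar{V}|\bar{K})) \xto{\sim}
\TR_*^n(\bar{V}|\bar{K},\Zp).$$
\end{bigthm}

The map in~(ii) extends the inverse of
$\TR_2^n(\bar{V}|\bar{K},\Zp) \to T_p\TR_1^n(\bar{V}|\bar{K})$, which
is an isomorphism by~(i).

We also reprove the second theorem of \emph{op.~cit.}, which names a
generator. Choose primitive $p^v$th roots of unity
$\zeta_v \in \bar{V}$ with $\zeta_{v+1}^p = \zeta_v$. Let $d\log_n$ be
the trace map $\bar{K}^* = K_1(\bar{K}) \to \TR_1^n(\bar{V}|\bar{K})$,
let $[x]_n \in W_n(\bar{V})$ be the Teichm\"uller representative of
$x$, and let
$$\beta_n = \{ d\log_n \zeta_v \}_{v \geq 1} \in
T_p\TR_1^n(\bar{V}|\bar{K})$$
be the Bott element.

\begin{bigthm}\label{B}There is a unique generator $\alpha_n$ of
$T_p\TR_1^n(\bar{V}|\bar{K})$ with
$$\beta_n = ([\zeta_n]_n - 1) \cdot \alpha_n.$$
For $n \geq 2$, the Frobenius and restriction maps are given by
$$F(\alpha_n) = \alpha_{n-1}, \qquad
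R(\alpha_n) = \frac{[\zeta_{n-1}]_{n-1} - 1}{[\zeta_n]_{n-1} - 1}
\cdot \alpha_{n-1}.$$
For $\gamma \in \operatorname{Gal}(\bar{K}/K)$, with $\chi$ the
cyclotomic character,
$$\gamma(\alpha_n) = \chi(\gamma) \cdot
\frac{[\zeta_n]_n - 1}{[\gamma\zeta_n]_n - 1} \cdot \alpha_n.$$
\end{bigthm}

In \emph{op.~cit.}~the element $[\zeta_v]_n$ is written
$\theta_n([\varepsilon_v])$. The comparison of $K$-theory and
topological cyclic homology is derived there from these two theorems,
and we do not revisit that deduction.

We know of two earlier routes to Thm.~\ref{A}. The original proof uses
the logarithmic de~Rham-Witt complex and the differentials in the Tate
spectral sequences for all the $T(B|L)$, which are determined
in~\cite[Sect.~5]{hm2}. For Thm.~\ref{B} it further uses Suslin's
theorem on the $K$-theory of $\bar{K}$ and a Thom class in topological
$K$-theory. The second and shorter route is due to Bhatt, Morrow, and
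Scholze~\cite[Sect.~6]{bms}; see also~\cite[Sect.~1.3]{hn} and, for
the fixed points,~\cite[Sect.~7]{mathew}. One first presents
$\bar{V}\f$ as a quotient of Fontaine's ring $A_{\operatorname{inf}}$
and computes its cotangent complex and Hochschild homology. A
finiteness argument and a comparison with characteristic $p$ then give
the case $n = 1$; Mao~\cite{mao} obtains this case from Thom
spectra. Next one determines $\TC^-$ and $\TP$ together with the
cyclotomic Frobenius. Finally, one passes from homotopy fixed points
to $\TR^n$. This yields the $p$-adic groups without logarithmic
poles. It does so for every perfectoid ring, which our argument does
not.

Our proof omits all of these steps. For each $B$, we let $\Pi$ be the
pointed monoid generated by a uniformizer and form the fixed points
$\TR^n(B/\Pi)$ of topological Hochschild homology relative to
$\Pi$. Modulo the generator of $\Pi$, this spectrum is $\TR^n(k_B)$,
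so its $p$-adic homotopy groups form a polynomial algebra. Since the
uniformizer has $p$-power roots in $\bar{V}$, the canonical map
factors, after $p$-completion, as
$$\TR^n(B) \to \TR^n(B/\Pi) \to \TR^n(\bar{V}).$$
With $\Z/p$-coefficients, every class and every relation on the right
comes from the left for some $B$. Hence, the right-hand term inherits
the periodicity of the middle term, although the left-hand term is
never evaluated. The only calculation of higher $\TR$-groups that we
import is the one for perfect fields from~\cite{hm}. It is the
equivariant form of B\"okstedt periodicity, on which both earlier
routes also depend. Thm.~\ref{B} is then obtained by differentiating
one identity in $W_n(\bar{V})$.

The ingredients have the following sources. For $n = 1$, the
evaluation of the middle term by reduction to the residue field is the
proof of Krause and Nikolaus~\cite[Thm.~3.1]{kn} of a result that they
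attribute to Bhatt, Lurie, and Scholze. Also for $n = 1$, the effect
of adjoining $p$-power roots of a uniformizer is found
in~\cite[Sect.~11]{bms}, where it serves to carry information in the
opposite direction, from perfectoid rings to $B$. The equivariant
relative construction is that of~\cite{norm}. What we believe to be
new is the use of these two arguments on genuine fixed points, and the
passage to $\bar{V}$ by the factorization above.

Sect.~\ref{relative} treats the relative spectra. We prove
Thm.~\ref{A} in Sect.~\ref{closure} and Thm.~\ref{B} in
Sect.~\ref{bott}. No result of~\cite{h} is used.

\section{Fixed points relative to a uniformizer}\label{relative}

\subsection{}\label{recall}We begin with the facts that we take from
the literature. Fix $n \geq 1$ and let $G = C_{p^{n-1}}$. All
$G$-spectra are genuine, and all smash products and colimits are
derived. The geometric fixed point functors $\Phi^H$, for
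$H \subset G$, preserve smash products and colimits, take
$\Sigma^{\infty}X$ to $\Sigma^{\infty}X^H$, and jointly detect
equivalences. Topological Hochschild homology is a functor $T$ from
connective commutative ring spectra to commutative ring $G$-spectra,
and $\TR^n(A) = T(A)^G$. It has the following standard properties.

\smallskip

(a) The functor $T$ preserves filtered colimits and pushouts, the
latter being relative smash products. For underlying spectra this
holds because $T(A) = A \otimes S^1$. It follows equivariantly from
the cyclotomic equivalences $\Phi^HT(A) \simeq T(A)$; see
also~\cite[Sect.~1]{norm}.

(b) For $n \geq 2$, there is a natural cofibration
sequence~\cite[Thm.~2.2]{hm}
$$T(A)_{hG} \xto{N} \TR^n(A) \xto{R} \TR^{n-1}(A),$$
and likewise for $T(B|L)$. The restriction $R$ and the inclusion of
fixed points $F$ are ring maps, and $F^{n-1}N$ is the norm map of the
$G$-action.

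(c) For a commutative ring $A$, there is a natural ring isomorphism
$\TR_0^n(A) = W_n(A)$ compatible with $R$ and $F$~\cite[Thm.~F]{hm}.

(d) Let $M$ be a pointed commutative monoid, let $\Sph[M]$ be its
suspension spectrum, and let $\Ncy(M)$ be its cyclic bar
construction. There is a natural multiplicative equivalence of
$G$-spectra $T(\Sph[M]) \simeq
\Sigma^{\infty}\Ncy(M)$~\cite[Thm.~7.1]{hm}. For $H \subset G$ of
order $r$, repeating a simplex $r$ times defines a homeomorphism
$\Delta_r \colon \Ncy(M) \to \Ncy(M)^H$~\cite[Sect.~2]{bhm}. If a map
of pointed monoids $M \to (A,\cdot)$ takes $x$ to $a$, then the fixed
point $\Delta_{|G|}(x)$ maps to $[a]_n \in \TR_0^n(A)$, by the
construction of the isomorphism in~(c).

\smallskip

The calculation for perfect fields is~\cite[Thm.~5.5]{hm}.

\begin{theorem}[Hesselholt--Madsen]\label{perfect}There is a class
$\sigma \in \TR_2^n(\Fp)$ such that $\TR_*^n(k') = W_n(k')[\sigma]$
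for every perfect field $k'$ of characteristic $p$.
\end{theorem}

We write $\bTR_*^n$ for homotopy groups with $\Z/p$-coefficients. As
$p$ is odd, we may fix a unital multiplication on the Moore spectrum,
and these groups then carry a natural product. We use two further
elementary facts. A homotopy group of a $p$-complete spectrum is zero
if it is $p$-divisible, and is $p$-adically complete if it is
$p$-torsion free. And for every commutative ring $A$,
\begin{equation}\label{squarezero}
\text{the kernel of $W_n(A)/p \to A/p$ has square zero,}
\end{equation}
since the Verschiebung satisfies $V(x)V(y) = pV(xy)$.

\subsection{}By a \emph{pair} $(A,M)$ we mean a commutative ring $A$,
a pointed commutative monoid $M$, and a map of pointed monoids
$M \to (A,\cdot)$. The formula
$w(x_0,\dots,x_j) = x_0 \cdots x_j$ defines a natural equivariant map
of pointed commutative monoids
$$w \colon \Ncy(M) \to M,$$
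where $M$ is discrete with trivial $G$-action. By~(d), it gives a map
of commutative ring $G$-spectra $T(\Sph[M]) \to \Sigma^{\infty}M$. We
define
$$T(A/M) = T(A) \wedge_{T(\Sph[M])} \Sigma^{\infty}M, \qquad
\TR^n(A/M) = T(A/M)^G.$$
These are functors of the pair, and $T(A/S^0) = T(A)$ for
$S^0 = \{0,1\}$. No cyclotomic structure on $T(A/M)$ is claimed or
needed.

Consider the pointed monoids
$$\Pi = \{0,1,z,z^2,\dots\} \; \subset \;
\Pi_{\infty} = \{0\} \cup \{ z^i \mid i \in \Z[1/p],\ i \geq 0 \}.$$
Given $B$, we choose a uniformizer $\varpi$ and a compatible system of
$p$-power roots of $\varpi$ in $\bar{V}$. Sending $z^i$ to $\varpi^i$
defines pairs $(B,\Pi)$ and $(\bar{V},\Pi_{\infty})$. They fit in the
commutative diagram of pairs
\begin{equation}\label{pairs}
\begin{gathered}
\xymatrix{
{ (B,S^0) } \ar[r] \ar[d] &
{ (B,\Pi) } \ar[r] \ar[d] &
{ (k_B,S^0) } \ar[d] \cr
{ (\bar{V},S^0) } \ar[r] &
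{ (\bar{V},\Pi_{\infty}) } \ar[r] &
{ (\bar{k},S^0), } \cr
}
\end{gathered}
\end{equation}
where the right-hand horizontal maps take $z^i$ to $0$ for $i > 0$.

\begin{lemma}\label{modz}The top right-hand map in~\eqref{pairs} gives
a cofibration sequence
$$\TR^n(B/\Pi) \xto{z} \TR^n(B/\Pi) \to \TR^n(k_B),$$
where $z \in \TR_0^n(B/\Pi)$ is the class of the fixed point
$z \in \Pi$.
\end{lemma}

\begin{proof}The cofiber of multiplication by $z$ on $\Pi$ is the map
of pointed monoids $\Pi \to S^0$. The map $w$ is natural, and it is
the identity for $S^0$. Hence, by~(a), the cofiber of $z$ on
$T(B/\Pi)$ is
$$T(B/\Pi) \wedge_{\Sigma^{\infty}\Pi} \Sigma^{\infty}S^0
\simeq T(B) \wedge_{T(\Sph[\Pi])} T(\Sph)
\simeq T(B \wedge_{\Sph[\Pi]} \Sph).$$
But $B \wedge_{\Sph[\Pi]} \Sph$ is the cofiber of $\varpi$ on $B$,
which is $k_B$. Now take $G$-fixed points.
\end{proof}

\begin{lemma}\label{roots}The map
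$\bTR_*^n(\bar{V}) \to \bTR_*^n(\bar{V}/\Pi_{\infty})$ is an
isomorphism.
\end{lemma}

\begin{proof}By base change, it is enough to show that
$\Sigma^{\infty}\Ncy(\Pi_{\infty}) \to \Sigma^{\infty}\Pi_{\infty}$
becomes an equivalence of $G$-spectra modulo $p$. Passing to geometric
fixed points, we must show that
$$w^H \colon \Ncy(\Pi_{\infty})^H \to \Pi_{\infty}$$
is an $\Fp$-homology isomorphism for every $H \subset G$. Let $r$ be
the order of $H$. Then $w^H \circ \Delta_r$ is $w$ followed by the
$r$th power map of $\Pi_{\infty}$, and the latter is a bijection. So
we may assume that $H$ is trivial.

The reduced $\Fp$-homology of $\Ncy(\Pi)$ is the Hochschild homology
of $\Fp[z]$ over $\Fp$. This is $\Fp[z]$ in degree $0$, where $w$ is
an isomorphism, $\Fp[z]dz$ in degree $1$, and zero otherwise. The
monoid $\Pi_{\infty}$ is the sequential colimit of copies of $\Pi$
along $z \mapsto z^p$. Since $d(z^p) = 0$, the degree $1$ part
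vanishes in the colimit.
\end{proof}

\subsection{}We now lift the periodicity of Thm.~\ref{perfect} from
$k_B$ to the pair $(B,\Pi)$.

\begin{prop}\label{finite}The group $\bTR_q^n(B/\Pi)$ is zero for $q$
odd. There exist classes in $\bTR_2^n(B/\Pi)$ with non-zero image in
$\bTR_2^n(k_B) = k_B \cdot \sigma$, and multiplication by any such
class is an isomorphism
$$\bTR_q^n(B/\Pi) \xto{\sim} \bTR_{q+2}^n(B/\Pi)$$
for all $q \geq 0$.
\end{prop}

\begin{proof}Let $Y_* = \TR_*^n(B/\Pi,\Zp)$. Since $w$ takes
$\Delta_{|G|}(z)$ to $z^{|G|}$, property~(d) shows that the ring map
$W_n(B) \to Y_0$ takes $[\varpi]_n$ to $z^{|G|}$. The element $\varpi$
is nilpotent in $B/p$, so $[\varpi]_n$ is nilpotent in $W_n(B)/p$
by~\eqref{squarezero}. Therefore, $p$ divides some power $z^m$ in
$Y_0$.

The spectrum $\TR^n(k_B)$ is $p$-complete, its homotopy groups being
killed by $p^n$. Thus Lemma~\ref{modz} gives a long-exact sequence
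$$\cdots \to Y_q \xto{z} Y_q \to \TR_q^n(k_B) \to Y_{q-1} \to
\cdots.$$
For $q$ odd, Thm.~\ref{perfect} shows that $z$ is surjective on
$Y_q$. Then so is $p$, whence $Y_q = 0$. The sequence now reduces to
$$0 \to Y_* \xto{z} Y_* \to W_n(k_B)[\sigma] \to 0.$$
In particular, $z$ is injective on $Y_*$, and hence so is $p$. It
follows that $\bTR_*^n(B/\Pi)$ is the ring $Y_*/p$, which is
concentrated in even degrees.

Lift $\sigma$ to $y \in Y_2$. For $q \geq 0$, the map
$y \colon Y_q \to Y_{q+2}$ is an isomorphism modulo $z$. As $z$ is
injective on both groups, it is an isomorphism modulo $z^m$, and
therefore modulo $p$. Finally, every class in $Y_2/p$ is of the form
$cy$ with $c \in Y_0/p$. Its image in $k_B \cdot \sigma$ is non-zero
if and only if $c$ is non-zero in $Y_0/(p,z) = k_B$. Since $z$ is
nilpotent in $Y_0/p$, this means that $c$ is a unit.
\end{proof}

\section{Passage to the algebraic closure}\label{closure}

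\subsection{}This section contains the proof of Thm.~\ref{A}. We first
observe that the logarithmic poles disappear in the colimit.

By~\cite[Sect.~1.5]{hm2}, the fiber of the multiplicative map of
cyclotomic spectra $T(B) \to T(B|L)$ is the topological Hochschild
spectrum $T(\mathcal{M}_B)$ of the exact category of $B$-modules of
finite length. The identification is made by inclusions of categories
of modules and complexes, so it is compatible with flat base
change. By d\'evissage~\cite{dundas}, the inclusion of the
$k_B$-vector spaces in $\mathcal{M}_B$ induces an equivalence
$T(k_B) \simeq T(\mathcal{M}_B)$. We also use the additivity
theorem~\cite[Sect.~1.3]{hm2}: in a short-exact sequence of exact
functors, the middle functor induces on $T$ the sum of the maps
induced by the outer two.

\begin{lemma}\label{log}The map
$\TR^n(\bar{V}) \to \TR^n(\bar{V}|\bar{K})$ is an equivalence.
\end{lemma}

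\begin{proof}By~(a), (b), and induction on $n$, it is enough to show
that the colimit of the groups $\pi_*T(\mathcal{M}_B)$ is zero. Given
$B$, choose $B' \supset B$ whose ramification index $e$ over $B$ is
divisible by $p$. Restricted to $k_B$-vector spaces, the functor
$B' \otimes_B -$ is filtered by the powers of the maximal ideal of
$B'$. There are $e$ filtration quotients, each isomorphic to
$k_{B'} \otimes_{k_B} -$. By additivity, the transition map
$$\pi_*T(k_B) = \pi_*T(\mathcal{M}_B) \to \pi_*T(\mathcal{M}_{B'})$$
is $e$ times a homomorphism. Its domain is killed by $p$, so it is
zero.
\end{proof}

From now on we identify $\TR^n(\bar{V}|\bar{K})$ with
$\TR^n(\bar{V})$.

\subsection{}The next proposition is the central step. Its proof
requires no compatibility between the uniformizers chosen for
different $B$.

\begin{prop}\label{modp}The group $\bTR_q^n(\bar{V})$ is zero for $q$
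odd. There is a class $a \in \bTR_2^n(\bar{V})$ such that
$a \colon \bTR_q^n(\bar{V}) \to \bTR_{q+2}^n(\bar{V})$ is an
isomorphism for all $q \geq 0$.
\end{prop}

\begin{proof}For each $B$, the diagram~\eqref{pairs} and
Lemma~\ref{roots} give a commutative diagram of multiplicative maps
$$\xymatrix{
{ \bTR_*^n(B) } \ar[r]^-{f_B} &
{ \bTR_*^n(B/\Pi) } \ar[r]^-{g_B} \ar[d] &
{ \bTR_*^n(\bar{V}) } \ar[d] \cr
{} &
{ k_B[\sigma] } \ar[r] &
{ \bar{k}[\sigma], } \cr
}$$
in which $g_Bf_B$ is the canonical map to
$\bTR_*^n(\bar{V}) = \colim_B \bTR_*^n(B)$. So every class in
$\bTR_*^n(\bar{V})$ lies in the image of $g_B$ for all sufficiently
large $B$. By Prop.~\ref{finite}, the groups of odd degree vanish.

Prop.~\ref{finite} for $B = V$ provides a class
$a \in \bTR_2^n(\bar{V})$ with non-zero image in
$\bar{k}[\sigma]$. Lift $a$ to $\bTR_2^n(B_0)$ for some $B_0$. For
$B \supset B_0$, let $a_B \in \bTR_2^n(B)$ be the image of this
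lift. The diagram shows that $f_B(a_B)$ has non-zero image in
$k_B[\sigma]$. Hence, by Prop.~\ref{finite}, multiplication by
$f_B(a_B)$ is bijective from degree $q$ to degree $q+2$, for all
$q \geq 0$.

A class in $\bTR_{q+2}^n(\bar{V})$ lies in the image of $g_B$ for some
$B \supset B_0$. It is therefore of the form
$g_B(f_B(a_B)x) = a \cdot g_B(x)$, which proves surjectivity. Next,
suppose that $x \in \bTR_q^n(\bar{V})$ and $ax = 0$. For $B$ large
enough, $x$ lifts to $x_B \in \bTR_q^n(B)$ with $a_Bx_B = 0$. Then
$f_B(a_B)f_B(x_B) = 0$, so $f_B(x_B) = 0$, and $x = g_Bf_B(x_B) = 0$.
\end{proof}

\subsection{}For the divisibility in even degrees we need one rational
observation.

\begin{lemma}\label{rational}The ring $\TR_*^n(\bar{V}) \otimes \Q$ is
generated in degrees $0$ and $1$.
\end{lemma}

\begin{proof}For $n = 1$, this ring is the Hochschild homology of
$\bar{K}$ over $\Q$. Since $\bar{K}$ is a filtered colimit of smooth
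$\Q$-algebras, it equals $\Omega_{\bar{K}/\Q}^*$ by the
Hochschild--Kostant--Rosenberg theorem. Let $n \geq 2$. The action of
$G$ on $T(\bar{V})$ extends to the circle, so it is trivial on
homotopy groups. Hence, $T(\bar{V}) \to T(\bar{V})_{hG}$ is a rational
equivalence, and its composite with $F^{n-1}N$ induces multiplication
by $p^{n-1}$. The sequence in~(b) thus splits rationally, and
$$(R,F^{n-1}) \colon \TR_*^n(\bar{V}) \otimes \Q \to
(\TR_*^{n-1}(\bar{V}) \otimes \Q) \times
(\TR_*^1(\bar{V}) \otimes \Q)$$
is an isomorphism of rings. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{A}]Write $D_* = \TR_*^n(\bar{V})$ and
$P_* = \TR_*^n(\bar{V},\Zp)$. We have the coefficient sequence
$$0 \to D_q/p \to \bTR_q^n(\bar{V}) \to D_{q-1}[p] \to 0$$
and the same sequence with $P$ in place of $D$. By Prop.~\ref{modp},
the groups $D_q$ and $P_q$ are $p$-divisible for $q$ odd and
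$p$-torsion free for $q$ even. It follows that $P_q = 0$ for $q$ odd,
that $P_*$ is torsion free and degreewise $p$-adically complete, and
that $\bTR_*^n(\bar{V}) = P_*/p$.

Lift the class $a$ of Prop.~\ref{modp} to $\alpha \in P_2$. For
$q \geq 0$, the map $\alpha \colon P_q \to P_{q+2}$ is an isomorphism
modulo $p$, and hence an isomorphism. Thus
$$P_* = P_0[\alpha].$$
Here $P_0 = W_n(\bar{V})\f$ by~(c), since $\TR^n(\bar{V})$ is
connective and $W_n(\bar{V})$ is $p$-torsion free.

The ring map $D_* \otimes \Q \to P_* \otimes \Q$ is zero in degree
$1$, because $P_1 = 0$. By Lemma~\ref{rational}, it is zero in every
degree $q > 0$. As $P_q$ is torsion free, the map $D_q \to P_q$ is
itself zero. But it induces the injection
$D_q/p \to \bTR_q^n(\bar{V}) = P_q/p$, so $D_q/p = 0$ for all
$q > 0$. The primes other than $p$ are invertible in
$D_0 = W_n(\bar{V})$, and~(i) follows.

Finally, the left-hand term of the exact sequence
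$$0 \to \Ext(\Qp/\Zp,D_2) \to P_2 \to T_pD_1 \to 0$$
vanishes by~(i). So $T_pD_1 = P_0 \cdot \alpha$, and~(ii) is the
equality $P_* = P_0[\alpha]$.
\end{proof}

\section{The Bott element}\label{bott}

\subsection{}It remains to prove Thm.~\ref{B}. Connes' operator is a
derivation $d \colon W_n(\bar{V}) \to \TR_1^n(\bar{V})$, and for
non-zero $x \in \bar{V}$, one has
$$d[x]_n = [x]_n \, d\log_n x, \qquad
R(d\log_n x) = F(d\log_n x) = d\log_{n-1}x;$$
see~\cite[Introduction and Sect.~3.3]{hm2}. For $n = 1$, it is the
universal derivation $\bar{V} \to \Omega_{\bar{V}/\Z}^1 =
\TR_1^1(\bar{V})$. We put
$$s_n = \sum_{0 \leq i < p^n} i \, [\zeta_n]_n^i \in W_n(\bar{V}).$$
By the next lemma, $s_n = p^n/([\zeta_n]_n - 1)$. The idea of using
this element to write down generators of the torsion in the
de~Rham-Witt complex is due to Davis and Patchkoria~\cite{dp}. To our
recollection, the explicit sum occurs in the published version of
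their paper, and we claim no novelty for the lemma.

\begin{lemma}\label{sn}We have $s_n \cdot ([\zeta_n]_n - 1) = p^n$ and
$s_n \cdot d\log_n\zeta_n = 0$.
\end{lemma}

\begin{proof}Let $x = [\zeta_n]_n$. Its ghost coordinates
$\zeta_n,\zeta_{n-1},\dots,\zeta_1$ are $p^n$th roots of unity
different from $1$, and the ghost map of $\bar{V}$ is injective. Hence
$$1 + x + \dots + x^{p^n-1} = 0.$$
Applying $d$ gives the second formula. For the first, we expand and
use $x^{p^n} = 1$ to find that
$s_n(x-1) = p^n - (1 + x + \dots + x^{p^n-1})$.
\end{proof}

The following lemma is a special case of a theorem of
Fontaine~\cite[Sect.~1]{fontaine}. We include the short proof.

\begin{lemma}\label{annihilator}If $c \in \bar{V}$ and
$c \, d\zeta_1 = 0$ in $\Omega_{\bar{V}/\Z}^1$, then $s_1$ divides $c$.
\end{lemma}

\begin{proof}The relation holds in $\Omega_{B/\Z}^1$ for some $B$ that
contains $c$ and $\zeta_1$, and hence in $\Omega_{B/W}^1$, where
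$W = W(k_B)$. Let $\phi$ be the $p$th cyclotomic polynomial. The ring
$B$ is totally ramified over $W[\zeta_1] = W[X]/(\phi)$, so
$B = W[\zeta_1][Y]/(f)$ with $f$ the minimal polynomial of
$\varpi$. Thus $\Omega_{B/W}^1$ is presented by the generators
$d\zeta_1$ and $d\varpi$ and the relations
$$\phi'(\zeta_1) \, d\zeta_1 = 0, \qquad
b \, d\zeta_1 + f'(\varpi) \, d\varpi = 0,$$
for some $b \in B$. Since $B$ is a domain and $f'(\varpi) \neq 0$, the
annihilator of $d\zeta_1$ is generated by
$\phi'(\zeta_1) = \zeta_1^{-1}s_1$.
\end{proof}

\subsection{}We write $E_n = T_p\TR_1^n(\bar{V})$, which is free of
rank one over $W_n(\bar{V})\f$ by Thm.~\ref{A}. It is $p$-torsion
free, so every divisor of a power of $p$ acts injectively on it. As
for any Tate module, the projection
$E_n \to \TR_1^n(\bar{V})[p^n]$ has kernel $p^nE_n$. It takes
$\beta_n$ to $d\log_n\zeta_n$, so for $c \in W_n(\bar{V})$,
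\begin{equation}\label{criterion}
c \cdot d\log_n\zeta_n = 0 \quad \text{if and only if} \quad
c \cdot \beta_n \in p^nE_n.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{B}]By Lemma~\ref{sn}
and~\eqref{criterion}, there is an $\alpha_n \in E_n$ with
$$s_n\beta_n = p^n\alpha_n = s_n([\zeta_n]_n - 1)\alpha_n.$$
Both $s_n$ and $[\zeta_n]_n - 1$ divide $p^n$. Hence
$\beta_n = ([\zeta_n]_n - 1)\alpha_n$, and this equation determines
$\alpha_n$. We apply $F$, $R$, and $\gamma$ to it. Since
$F(\beta_n) = R(\beta_n) = \beta_{n-1}$ and
$\gamma(\beta_n) = \chi(\gamma)\beta_n$, we obtain
$$\begin{aligned}
([\zeta_{n-1}]_{n-1} - 1) \cdot F(\alpha_n)
& = ([\zeta_{n-1}]_{n-1} - 1) \cdot \alpha_{n-1}, \cr
([\zeta_n]_{n-1} - 1) \cdot R(\alpha_n)
& = ([\zeta_{n-1}]_{n-1} - 1) \cdot \alpha_{n-1}, \cr
([\gamma\zeta_n]_n - 1) \cdot \gamma(\alpha_n)
& = \chi(\gamma) \, ([\zeta_n]_n - 1) \cdot \alpha_n. \cr
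\end{aligned}$$
In each line the coefficient on the left divides $p^n$. It also
divides the coefficient on the right, because $\zeta_{n-1}$ is a power
of $\zeta_n$ and $\zeta_n$ is a power of $\gamma\zeta_n$. Cancelling
it gives the three formulas of the theorem.

We next show that $\alpha_1$ generates $E_1$. Normalize the valuation
by $v(p) = 1$. The element $s_1 = p/(\zeta_1 - 1)$ has valuation
$1 - 1/(p-1) > 0$, and $\bar{V}$ has elements of arbitrarily small
positive valuation. So if $\alpha_1$ were not a generator, we could
write $\alpha_1 = t\alpha'$ with $\alpha' \in E_1$ and with
$t \in \bar{V}$ a non-unit that divides $s_1$. Then
$(s_1/t)\beta_1 = p\alpha'$, and~\eqref{criterion} gives
$(s_1/t) \, d\zeta_1 = 0$. This contradicts Lemma~\ref{annihilator}.

For general $n$, write $\alpha_n = c\alpha$ with $\alpha$ a generator
of $E_n$. Then $\alpha_1 = F^{n-1}(c)F^{n-1}(\alpha)$, so $F^{n-1}(c)$
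is a unit. Modulo $p$, this element is the $p^{n-1}$th power of the
image of $c$ in $\bar{V}/p$. By~\eqref{squarezero}, it follows that
$c$ is a unit in $W_n(\bar{V})/p$, and hence in
$W_n(\bar{V})\f$. Thus $\alpha_n$ is a generator.
\end{proof}

\end{document}
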